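\documentclass[openany]{amsbook}
\usepackage{amssymb,enumerate}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\numberwithin{section}{chapter}
\newcommand{\bS}{\mathbb S}\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\St}{St}\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}\DeclareMathOperator*{\holim}{holim}

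\begin{document}
\title{Dualizable spectra over classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapter 1: We study finite $p$-complete spectra with an action of a finite group $G$, that is, dualizable spectra over $BG$. We set up their stable category and their localized cohomology.

Chapter 2: For $G=C_p$ we classify them modulo free objects. The classification extends the Segal conjecture for $C_p$ from the sphere to all finite spectra with an action, and it gives a Smith inequality for the Tate construction.

Chapter 3: For $G=C_p\times C_p$ we find objects of an arithmetic kind. A finite \'etale cover of $\bP^1-\bP^1(\bF_p)$ is the localized cohomology of a finite spectrum with an action exactly when it is tamely ramified. It follows that, for a general finite group, induced spherical fibrations generate all dualizable spectra over $BG$ exactly when the Sylow $p$-subgroups are cyclic.
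\end{abstract}
\maketitle

\chapter*{Prologue}

What does a dualizable spectrum over $BG$ look like? By the fiberwise duality theorem of May and Sigurdsson \cite[15.1.1]{MS}, it is the same thing as a finite spectrum with a homotopy coherent action of $G$. That settles how to recognize such objects, but it does not tell us which ones there are. For genuine $G$-spectra the answer is recalled in the same section, from \cite{FLM}: every dualizable object is a retract of a finite complex, so it is assembled from orbits. For a $p$-group, the Segal conjecture \cite{Ca} says that these complexes embed fully faithfully in spectra over $BG$ after completion at $p$. It says nothing about the objects outside the image. They are our subject.

Fix a prime $p$, put $k=\bF_p$, and let $\bS$ be the $p$-complete sphere spectrum. By a \emph{finite spectrum} we mean a perfect $\bS$-module. Its \emph{number of cells} is $|X|=\dim H_*(X;k)$. For a finite group $G$, let $\cF(G)$ be the $\infty$-category of finite spectra with a $G$-action.

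One source of new objects is well known. Let $C$ be cyclic of order $p$. Let $\lambda$ be the sign representation if $p=2$, and a nontrivial complex character otherwise. The spherical fibration $L=S^{\lambda-\dim_{\mathbb R}\lambda}$ has powers $L^d$ for all $p$-adic integers $d$. Our first theorem says that nothing else occurs. Write $\St(C)$ for the quotient of $\cF(C)$ by the thick subcategory generated by $\bS[C]$.

\begin{main}\label{A}
Let $\Delta$ be a set of representatives for $\bZ_p/\bZ$, with $0\in\Delta$. The functor
\[
\bigoplus_{d\in\Delta}\Perf(\bS)\longrightarrow\St(C),\qquad (F_d)\longmapsto\bigvee_d F_d\wedge L^d
\]
is an equivalence. Consequently, for every $X\in\cF(C)$, the Tate spectrum $X^{tC}$ is finite and $|X^{tC}|\le|X|$.
\end{main}

Thus an action of $C$ on a finite spectrum has a ``fixed point spectrum'' whose cells lie in $p$-adic dimensions.

In rank two the picture is quite different. Let $E=C_p\times C_p$, and let $k[x,y]\subset H^*(BE;k)$ be the usual polynomial subring. Put $e=x^py-xy^p$ and
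\[
\cH(X)=H^*(X_{hE};k)[e^{-1}],\qquad \cH=\cH(\bS).
\]
The degree zero part of $k[x,y][e^{-1}]$ is the coordinate ring $k[\Omega]$ of the curve
\[
\Omega=\bP^1_k-\bP^1(k).
\]
If $Y\to\Omega$ is finite and \'etale, the Steenrod operations $P^i$ extend uniquely and multiplicatively from $\cH$ to $\cH_Y=\cH\otimes_{k[\Omega]}k[Y]$. The cover is \emph{tame} if its ramification indices over the missing points are prime to $p$.

\begin{main}\label{B}
For a finite \'etale cover $Y\to\Omega$, the following are equivalent.
\begin{enumerate}[(i)]
\item The cover is tame.
\item There is an action of $E$ on a finite wedge $X$ of copies of $\bS$ such that $\cH(X)\cong\cH_Y$ as $\cH$-modules with operations $P^i$.
\item $\cH_Y$ is a subquotient of $\cH(X)$, compatibly with the $P^i$, for some $X\in\cF(E)$.
\end{enumerate}
\end{main}

For $p=2$, this turns every tame cover of $\bP^1-\{0,1,\infty\}$ into an action of the Klein four group. Nothing of the kind comes from a finite $E$-complex $K$, since the localization theorem gives $\cH(K_+)\cong\cH\otimes H^*(K^E;k)$.

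The two theorems combine to give a dichotomy. Let $\cF^m(G)$ be the thick subcategory of $\cF(G)$ generated by the objects $G_+\wedge_KX$, where $K\le G$, $X\in\cF(K)$ and $|X|\le m$. So $\cF^1(G)$ is generated by the induced spherical fibrations. It contains the completions of all dualizable genuine $G$-spectra.

\begin{main}\label{C}
Let $G$ be a finite group. If its Sylow $p$-subgroups are cyclic, then $\cF^1(G)=\cF(G)$. Otherwise $\cF^m(G)\ne\cF(G)$ for every $m$.
\end{main}

The difficulty in Theorem \ref{B} is that the curve is invisible over the sphere. After the Euler classes are inverted, the endomorphism ring of the unit is just $\bS$, by the Segal conjecture, and it has no interesting \'etale extensions. The curve does appear over each Postnikov section of $\bS$. There we lift the cover by \'etale rigidity and extend it across the missing points by means of fractional powers of spheres. We then represent each of the resulting objects by an action on a free module. The ranks of these modules turn out to be constant, so the limit is finite.

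We should be clear about the scope. Theorem \ref{B} is a realization theorem. We do not classify all objects of $\cF(E)$, and we do not determine which covers are realized in rank three or more.

\medskip
{\em History.} For $X=\bS$, the last assertion of Theorem \ref{A} is the theorem of Lin and Gunawardena. Our proof rests on the calculations in \cite{LDMA,AGM}. The $p$-adic powers of spheres are familiar, for instance from the work of Grodal and Smith on homotopy $G$-spheres. With a regular ring in place of $\bS$, permutation modules generate, by Balmer and Gallauer \cite{BG}. Treumann \cite{Tr} considered the same question over $K$-theory. Stable module categories over $\bS$ are used by Krause \cite{Kr}, and over a field Mathew \cite{Ma} relates them to derived projective spaces. We borrow both points of view, as well as gluing in the manner of Balmer and Favi \cite{BF}. Carlsson \cite{Ca2} used Steenrod operations on Borel cohomology to obstruct equivariant Moore spaces, and Dwyer and Wilkerson \cite{DW} determined the localized cohomology in the unstable case. The proof that (iii) implies (i) in Theorem \ref{B} is a form of the relation between regular singularities and tameness in characteristic $p$, for which see Gieseker \cite{Gi} and Kindler \cite{Ki}. As far as we know, Theorems \ref{A}, \ref{B} and \ref{C} are new.

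\chapter{Stable categories and localized cohomology}

\section*{Introduction}
In \S1.1 we show that, modulo free objects, every finite module with an action has a preferred representative. We recall $p$-adic powers of spheres in \S1.2 and localized cohomology in \S1.3. Throughout, $G$ is a finite $p$-group, $H$ is the Eilenberg--Mac\,Lane spectrum of $k$, and $\cA$ is the Steenrod algebra.

\section{The stable category and its lattices}

A \emph{coefficient ring} is a connective $E_\infty$-ring $R$ such that $\pi_0R$ is $\bZ_p$ or $k$ and the higher homotopy groups are finite $p$-groups. It is \emph{truncated} if almost all of these groups vanish. We need the examples $\bS$, $\bS_n=\tau_{\le n}\bS$, $H$ and $\tau_{\le n}(H\wedge H)$. Each maps to $H$, and we call $\bar X=H\wedge_RX$ the \emph{reduction} of an $R$-module $X$.

Let $\cF_R(G)$ be the $\infty$-category of perfect $R$-modules with a $G$-action. The thick subcategory generated by $R[G]$ is a tensor ideal, and we write $\St_R(G)$ for the quotient. The mapping spectrum from $X$ to $X'$ in $\St_R(G)$ is $\Hom_R(X,X')^{tG}$; see \cite[\S I.3]{NS}. For $R=H$ the quotient is the stable module category of $kG$. We omit $R$ from the notation when $R=\bS$.

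A \emph{lattice} is an object of $\cF_R(G)$ whose underlying $R$-module is free. It is \emph{reduced} if the $kG$-module $\bar X$ has no nonzero free summand.

\begin{lem}\label{lattice}
Let $R$ be a coefficient ring.
\begin{enumerate}[(i)]
\item Every object of $\St_R(G)$ is equivalent to a reduced lattice. In particular, an object is zero if its reduction is zero in $\St_H(G)$.
\item Every equivalence in $\St_R(G)$ between reduced lattices is induced by an equivalence in $\cF_R(G)$.
\item If $R$ is truncated, then $\St_R(G)$ is idempotent complete.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $\pi_*\bar X$ lies in degrees $[a,b]$, with $a<b$. Choose a map $\Sigma^aR[G]^m\to X$ that is onto on $\pi_a$. The reduction of its cofiber has homotopy in degrees $[a+1,b]$. Repeating this, we reach a suspension of a lattice. For a lattice $X$, the fiber of $G_+\wedge X\to X$ and the cofiber of $X\to F(G_+,X)$ are lattices that represent $\Sigma^{-1}X$ and $\Sigma X$. So we may assume that $X$ is a lattice.

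If $kG$ is a summand of $\bar X$, lift the inclusion to a map $R[G]\to X$. By duality, lift the projection to a map $X\to R[G]$. The composite is an equivalence by Nakayama's lemma, so $R[G]$ splits off.

(ii) For lattices $X$ and $X'$, the spectrum $M=\Hom_R(X,X')$ is connective, so $\pi_0M^{hG}\to\pi_0M^{tG}$ is onto. Thus the given equivalence comes from a map $f$. Its reduction is a stable isomorphism between $kG$-modules without free summands, hence an isomorphism. So $f$ is an equivalence.

(iii) For a lattice $X$, the ring $\pi_0\Hom_R(X,X)^{hG}$ is a finite $\bZ_p$-algebra. Idempotents therefore lift to it from its quotient $\pi_0\Hom_R(X,X)^{tG}$, and they split in $\cF_R(G)$.
\end{proof}

\section{The $p$-adic powers of spheres}\label{powers}

Lattices of rank one are classified by the group $[BG,BGL_1R]$. If $R$ is truncated, obstruction theory shows that this is a finite $p$-group. For $R=\bS$ it is the inverse limit of the groups $[BG,BGL_1\bS_n]$, since the relevant $\lim^1$ is that of a tower of profinite groups. So $[BG,BGL_1\bS]$ is an abelian pro-$p$ group.

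A lattice $\xi$ of rank one over $\bS$ thus has powers $\xi^d$, depending continuously on $d\in\bZ_p$. Moreover, for each truncated $R$, some power $R\wedge\xi^{p^N}$ is trivial.

\section{Localized Borel cohomology}\label{borel}

Let $G$ be $C$ or $E$. For $p=2$, \emph{character} means a real representation of dimension $\delta=1$, and $P^i$ means $Sq^i$. For odd $p$, it means a complex one-dimensional representation, of real dimension $\delta=2$. The mod $p$ Euler classes of the characters generate the polynomial ring $\Pi=k[x]$ or $\Pi=k[x,y]$.

Let $\nu$ be a sum of characters, one for each subgroup of index $p$. Up to a scalar, its Euler class $e$ is $x$ or $x^py-xy^p$. Define
\[
\cH(X)=H^*(X_{hG};k)[e^{-1}]=\colim_j H^*((S^{-j\nu}\wedge X)_{hG};k).
\]
This is a module over $\cH=\cH(\bS)$, with an action of $\cA$ that satisfies the Cartan formula. It takes cofiber sequences to long exact sequences, and it vanishes on objects induced from proper subgroups. We write $P_s=\sum P^is^i$, so that $P_s(x)=x+sx^p$.

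Since $G$ is a $p$-group, $\bar X$ is built from $|X|$ suspensions of the trivial module $H$. Therefore $H^*(X_{hG};k)$ is finitely generated over $\Pi$. For $G=C$, the module $\cH(X)$ has dimension at most $|X|$ in each degree. For $G=E$, it has rank at most $4|X|$ over $\Pi$.

\chapter{Cyclic groups}

\section*{Introduction}
In \S2.1 we show that the Lin--Gunawardena calculation collapses when it is twisted by a non-integer. In \S2.2 we find the simple modules, and in \S2.3 we realize them and prove Theorem \ref{A}. The positive half of Theorem \ref{C} follows in \S2.4. Until then $G=C$.

\section{The twisted Ext groups}

Let $A(n)\subset\cA$ be generated by $\beta$ and the $P^{p^i}$ with $i<n$ if $p$ is odd, and by the $Sq^{2^i}$ with $i\le n$ if $p=2$. The module $\cH$ is one-dimensional in each degree. We use the following known results.

\begin{thm}[{\cite{LDMA}, \cite[\S\S1--2]{AGM}}]\label{lin}
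\begin{enumerate}[(i)]
\item The projection $\mathrm{res}\colon\cH\to\Sigma^{-1}k$ is $\cA$-linear and induces an isomorphism on $\Tor^{\cA}(k,-)$. The unit $\bS\to\bS^{tC}$ is an equivalence.
\item If $\Tor^{A(n)}_{s,t}(k,\cH)\ne0$, then $\Tor^{A(n-1)}_{s,t'}(k,k)\ne0$ for some $t'\equiv t+1\pmod{2p^n}$.
\end{enumerate}
\end{thm}

Part (ii) expresses the fact that, over $A(n)$, the module $\cH$ is built from copies of $A(n)\otimes_{A(n-1)}k$ on generators of degrees congruent to $-1$ modulo $2p^n$.

For $X\in\cF(C)$ we have $X^{tC}=\holim\Sigma(S^{-j\lambda}\wedge X)_{hC}$. The inverse limit of Adams spectral sequences \cite{CMP}, \cite[\S2]{LNR} gives a strongly convergent spectral sequence
\begin{equation}\label{ASS}
E_2^{s,t}=\Ext_{\cA}^{s,t}(\Sigma\cH(X),k)\Longrightarrow\pi_{t-s}X^{tC}.
\end{equation}

Put $\cH_d=\cH(L^d)$. It is free over $\cH$ on a class $U$ of degree $0$, with $P_sU=(1+sx^{p-1})^dU$, and with $\beta U=0$ if $p$ is odd. For $d\in\bZ$ we have $\cH_d\cong\Sigma^{-\delta d}\cH$. As an $A(n)$-module, $\cH_d$ depends only on $d$ modulo $p^{n+1}$.

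\begin{prop}\label{vanish}
If $d\notin\bZ$, then $\Ext_{\cA}(\cH_d,k)=0$ and $(L^d)^{tC}=0$.
\end{prop}

\begin{proof}
Fix $s$ and $t$. Let $T\subset\bZ$ be the set of sums of at most $2s$ numbers of the form $\pm p^a$. The set $\{0\}\cup\{\pm p^a\}$ is compact in $\bZ_p$, so $T$ is compact too. By the May spectral sequence, $\Tor^{A(n-1)}_{s,t'}(k,k)$ vanishes unless $t'=\delta\sigma-c$ with $\sigma\in T$ and $0\le c\le s$.

Choose an integer $d_n\equiv d\pmod{p^{n+1}}$. If $\Tor_{s,t}^{A(n)}(k,\cH_d)\ne0$, then Theorem \ref{lin}(ii) gives such $\sigma$ and $c$ with
\[
\delta\sigma-c\equiv t+1+\delta d_n\pmod{2p^n}.
\]
Hence $\delta$ divides $t+1+c$, and $d\equiv\sigma-(t+1+c)/\delta\pmod{p^n}$. So $d$ lies within $p^{-n}$ of a fixed compact subset of $\bZ_p$ that consists of integers. This fails for large $n$. Passing to the colimit over $n$, we get $\Tor^{\cA}(k,\cH_d)=0$. The conclusions follow by duality and \eqref{ASS}.
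\end{proof}

\section{The simple modules}

In this section, a \emph{module} is a graded $\cH$-module, finite dimensional in each degree, with a compatible action of $\cA$. The modules $\Sigma^j\cH_d$ are simple. For odd $p$ this uses the Bockstein, which takes each nonzero element of odd degree in $\cH_d$ to a generator.

\begin{prop}\label{series}
Every module has a finite composition series with factors of the form $\Sigma^j\cH_d$.
\end{prop}

\begin{proof}
By induction, it suffices to map a nonzero module $M$ onto some $\Sigma^j\cH_d$. Put $M_d=M\otimes_{\cH}\cH_d$. Let $Z_n$ be the set of $d\in\bZ_p$ such that $k\otimes_{A(n)}M_d$ is nonzero in degree $0$ or $1$. These sets are closed and decreasing. They are nonempty, because the augmentation ideal of $A(n)$ is nilpotent and $M_d\cong\Sigma^{-\delta d}M$ for $d\in\bZ$. Choose $d$ in their intersection.

In degrees $0$ and $1$, the groups $k\otimes_{A(n)}M_d$ form a sequence of surjections of nonzero finite dimensional vector spaces. So there is a nonzero $\cA$-map $M_d\to\Sigma^jk$. The pairing $(a,b)\mapsto\mathrm{res}(ab)$ is perfect and $\cA$-invariant. Hence the adjoint of our map is a nonzero map of modules
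\[
M_d\longrightarrow\Hom_k(\cH,\Sigma^jk)\cong\Sigma^{j+1}\cH.
\]
It is onto since its target is simple. Now tensor with $\cH_{-d}$.
\end{proof}

\section{The proof of Theorem \ref{A}}

For finite spectra $F$ and $F'$ with trivial action, the mapping spectrum from $F\wedge L^d$ to $F'\wedge L^{d'}$ in $\St(C)$ is
\[
DF\wedge F'\wedge(L^{d'-d})^{tC}.
\]
So the functor in the theorem is fully faithful, by Theorem \ref{lin}(i) and Proposition \ref{vanish}. Its image is closed under extensions. It contains every $L^d$, since $L\simeq\Sigma^{-\delta}\bS$ in $\St(C)$.

We show that it contains every $X$, by induction on the length of $\cH(X)$. If $\cH(X)=0$, then $\bar X$ has zero Tate cohomology. It is therefore zero in $\St_H(C)$, and $X=0$ in $\St(C)$ by Lemma \ref{lattice}(i).

Otherwise, after smashing $X$ with a power of $L$, we may assume that some composition factor of $\cH(X)$ has the form $\Sigma^j\cH$. Choose $j$ minimal. The factors $\Sigma^i\cH_d$ with $d\notin\bZ$ contribute nothing to the $E_2$-term of \eqref{ASS}. Each remaining factor is some $\Sigma^i\cH$ with $i\ge j$, and it contributes $\Ext_{\cA}(\Sigma^ik,k)$. The long exact sequences now show that $E_2^{s,t}=0$ for $t-s<j$. In internal degree $t=j$ they involve only $\Ext^0$, so $E_2^{0,j}\ne0$.

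A nonzero class in $E_2^{0,j}$ must survive. It detects an element of $\pi_jX^{tC}$, that is, a morphism $f\colon\Sigma^j\bS\to X$ in $\St(C)$. The edge homomorphism of \eqref{ASS} is natural on $\St(C)$, so
\[
f^*\colon\cH(X)\longrightarrow\Sigma^j\cH
\]
is nonzero, hence onto. The cofiber of $f$ thus has shorter length. This completes the induction.

Finally, suppose that $X\simeq\bigvee F_d\wedge L^d$ in $\St(C)$. Then $X^{tC}\simeq F_0$, and
\[
\sum_d|F_d|=\dim\cH(X)^0\le|X|.\qquad\qed
\]

\section{Groups with cyclic Sylow subgroups}

\begin{prop}\label{cyclic}
If the Sylow $p$-subgroups of a finite group $G$ are cyclic, then $\cF^1(G)=\cF(G)$.
\end{prop}

\begin{proof}
Every object is a retract of one induced from a Sylow subgroup. So we may assume that $G$ is a nontrivial cyclic $p$-group, and we induct on its order. Let $C\le G$ have order $p$. We also induct on the number of nonzero components $F_d$ of the restriction of $X$ to $C$.

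If there are none, let $X'$ be a reduced lattice representing $X$. Then $\bar X'$ is free over $kC$, hence over $kG$, and so it is zero. Thus $X$ lies in the thick subcategory generated by $\bS[G]$.

Otherwise, consider the $p$-adic powers of the sphere of a faithful complex representation of $G$ of dimension one. Up to suspension, they restrict to all of the $L^d$ in $\St(C)$. For $p=2$, this holds because $2\bZ_2+\bZ=\bZ_2$. Smashing with one of them preserves $\cF^1(G)$, so we may assume that $F=X^{tC}$ is nonzero.

By Theorem \ref{A}, $F$ lies in $\cF(G/C)$. By induction, it lies in $\cF^1(G)$ when viewed as an object of $\cF(G)$. By \cite[Lemma II.4.1]{NS},
\[
(DF\wedge X)^{tG}\simeq\bigl((DF\wedge X)^{tC}\bigr)^{h(G/C)}\simeq(DF\wedge F)^{h(G/C)}.
\]
The identity of $F$ therefore gives a morphism $F\to X$ in $\St(G)$. Its restriction to $C$ is the inclusion of the component $F_0$, so its cofiber has fewer components.
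\end{proof}

\chapter{Tame covers of the projective line}

\section*{Introduction}
In \S3.1 we prove that only tame covers can be realized. The construction of the realization takes up \S\S3.2--3.5. We lift \'etale schemes to truncated stable categories in \S3.2, relate Kummer covers to roots of spheres in \S3.3, glue in \S3.4, and pass to the limit in \S3.5. We finish the proof of Theorem \ref{C} in \S3.6. The group is $E$ until that section.

\section{Realizable covers are tame}

In Theorem \ref{B}, (ii) obviously implies (iii). We prove that (iii) implies (i). We may assume that $Y$ is connected, with function field $F$.

The image of $H^*(X_{hE};k)$ in $\cH(X)$ is finitely generated over $\Pi$, is stable under the $P^i$, and generates $\cH(X)$ after $e$ is inverted. The existence of such a submodule passes to subquotients. So $\Pi[e^{-1}]\otimes_{k[\Omega]}k[Y]$ contains one, say $N$.

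Let $w$ be a discrete valuation of $F$ that lies over a rational point. After a linear change of coordinates, that point is $t=0$, where $t=x/y$. Put $\sigma=sy^{p-1}$. The total operation defines a ring homomorphism
\[
\phi\colon F\longrightarrow F[[\sigma]],\qquad \phi(t)=t\,\frac{1+\sigma t^{p-1}}{1+\sigma},
\]
and the constant term of $\phi(f)$ is $f$.

We claim that, for each $f\in F$, the valuations of the coefficients of $\phi(f)$ are bounded below. Since $e$ is a product of linear forms, $P_s(e)/e$ is a unit in $\Pi[[s]]$. So if $f\in k[Y]$ and $e^nf\in N$, then all $P^if$ lie in $e^{-n}N$. The coefficients of $\phi(f)$ then lie in the degree zero part of $e^{-n}N[y^{-1}]$, which is a finitely generated $k[t]$-module. This proves the claim for $f\in k[Y]$. It follows for all $f$, since $\phi(g)/g$ is a unit in $k[t]_{(t)}[[\sigma]]$ for every nonzero $g\in k[t]$.

Let $w'(f)$ be the least valuation of a coefficient of $\phi(f)$. By Gauss's lemma, $w'$ is a valuation of $F$. We have $w'\le w$ from the constant term. Applying this to $f^{-1}$ as well, we get $w'=w$.

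Let $\pi$ be a uniformizer for $w$, and write $t=u\pi^\ell$ with $u$ a unit. We have shown that $\phi(\pi)=\pi g$ for some $g\in\cO_w[[\sigma]]$. We have also shown that $\phi$ induces a homomorphism $\kappa\to\kappa[[\sigma]]$, where $\kappa$ is the residue field. This is the constant inclusion, because $\kappa$ is finite. Reducing the equation $\phi(t)/t=g^\ell\phi(u)/u$, we obtain
\[
(1+\sigma)^{-1}=\bar g^{\,\ell}\quad\text{in }\kappa[[\sigma]].
\]
The coefficient of $\sigma$ shows that $p\nmid\ell$.\qed

\section{\'Etale algebras in the stable category}

Let $R$ be a truncated coefficient ring, and let $\mathcal S_R$ be the Ind-completion of $\St_R(E)$. It is presentably symmetric monoidal, with compact unit $\mathbf 1$. By Lemma \ref{lattice}, its compact objects are represented by reduced lattices. A map of coefficient rings induces a symmetric monoidal functor that preserves colimits.

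For $z\in\bP^1(k)$, choose a character $\lambda_z$ whose Euler class $x_z$ vanishes at $z$, and put $D_z=\bP^1-\{z\}$. In $\mathcal S_R$ we have cofiber sequences
\[
\Gamma_z\longrightarrow\mathbf 1\longrightarrow\cO(D_z),\qquad
\Gamma_z=\colim S(j\lambda_z)_+,\quad \cO(D_z)=\colim S^{j\lambda_z}.
\]
Each $\cO(D_z)$ is an idempotent commutative algebra. For $z\ne z'$, the complexes $S(j\lambda_z)\times S(j\lambda_{z'})$ are free, so $\Gamma_z\otimes\Gamma_{z'}=0$. Define $\cO(\Omega)=\bigotimes_z\cO(D_z)$. The fiber of $\mathbf 1\to\cO(\Omega)$ is then $\bigoplus_z\Gamma_z$. In particular, \emph{a map is an equivalence if it becomes one after tensoring with $\cO(\Omega)$ and with each $\Gamma_z$.}

For $U=D_z$ or $\Omega$, let $B_R(U)$ be the $E_\infty$-ring $\Map(\mathbf 1,\cO(U))$. Explicitly,
\[
B_R(U)=\colim_j\,(R\wedge S^{j\rho})^{hE},
\]
where $\rho=\lambda_z$ or $\nu$. Homotopy fixed points may be used here in place of the Tate construction, since the homotopy orbits vanish in the colimit. The homotopy of $B_H(U)$ is a localization of $H^*(BE;k)$, and $\pi_0B_H(U)$ modulo nilpotents is $k[U]$.

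\begin{lem}\label{Fiso}
The map $\pi_0B_R(U)\to k[U]$ has nil kernel, and every element of $k[U]$ has a $p^N$-th power in the image for some $N$.
\end{lem}

\begin{proof}
This is clear for $R=H$. It holds for $R=H\bZ_p$ because the integral cohomology of $E$ in positive degrees embeds in the mod $p$ cohomology as the kernel of the Bockstein.

Now induct up the Postnikov tower. Each stage $R\to R'$ is a square zero extension by a spectrum $J$ with a single homotopy group, a finite $p$-group. The displayed formula for $B_R(U)$ is an exact lax symmetric monoidal functor of $R$. So in the exact sequence
\[
\pi_0B_J\longrightarrow\pi_0B_R\longrightarrow\pi_0B_{R'}\xrightarrow{\ \partial\ }\pi_{-1}B_J,
\]
the image of the first map has square zero and $\partial$ is a derivation. The target of $\partial$ is killed by some $p^N$, so $\partial$ kills $p^N$-th powers.
\end{proof}

By the topological invariance of the \'etale site \cite[IX.4.10]{SGA}, the rings $\pi_0B_R(U)$ and $k[U]$ have the same \'etale algebras. By \cite[7.5.0.6]{HA}, \'etale algebras over an $E_\infty$-ring are equivalent to \'etale algebras over its $\pi_0$. Each affine \'etale $V\to U$ therefore determines an \'etale $B_R(U)$-algebra $B_R(V)$. Put
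\[
\cO(V)=\cO(U)\otimes_{B_R(U)}B_R(V).
\]
This is a commutative algebra in $\mathcal S_R$, with $\Map(\mathbf 1,\cO(V))=B_R(V)$. It is functorial in $V$, it takes fiber products over $U$ to tensor products, and it is preserved by change of $R$. If $V\to V'$ is finite, then $\cO(V)$ is a retract of a finitely generated free $\cO(V')$-module.

We check that the choice of $U$ does not matter. Let $z\ne z'$ and put $t=x_z/x_{z'}$. By \S\ref{powers}, there is an equivalence
\[
R\wedge S^{p^N\lambda_z}\simeq R\wedge S^{p^N\lambda_{z'}}
\]
for some $N$. Hence $\cO(D_z)\otimes\cO(D_{z'})$ is obtained from $\cO(D_{z'})$ by inverting an element $\tilde t\in\pi_0B_R(D_{z'})$ that maps to a nonzero constant times $t^{p^N}$. So $\cO(\Omega)$ is the \'etale $\cO(D_{z'})$-algebra associated to $\Omega\subset D_{z'}$.

A \emph{neighborhood} of $z$ will mean an affine \'etale $W\to D_{z'}$, for some $z'\ne z$, with the following properties. There is exactly one point over $z$, its residue field is $k$, and there are no points over the other rational points. We write $W^\circ=W\times_{\bP^1}\Omega$.

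\begin{lem}\label{excision}
If $W$ is a neighborhood of $z$, then $\Gamma_z\to\Gamma_z\otimes\cO(W)$ is an equivalence, and $\Gamma_{z''}\otimes\cO(W)=0$ for $z''\ne z$.
\end{lem}

\begin{proof}
The object $\Gamma_z$ is the fiber of $\cO(D_{z'})\to\cO(D_{z'})[\tilde t^{-1}]$. The map $\pi_0B_R(D_{z'})\to\pi_0B_R(W)$ is flat, and it is an isomorphism modulo $\tilde t$. So tensoring up along it does not change $\tilde t$-power torsion modules. This proves the first statement. For the second, the element corresponding to $z''$ is a unit in $\pi_0B_R(W)$ if $z''\ne z'$, and $\Gamma_{z'}\otimes\cO(D_{z'})=0$.
\end{proof}

\begin{warn}
Modules over $R^{tE}$ see only the part of $\mathcal S_R$ that is generated by the unit. Theorem \ref{A} illustrates how much can be lost in this way. The fractional spheres used below are objects of $\mathcal S_R$, and we use the rings $B_R(V)$ only to extend scalars there.
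\end{warn}

\section{Kummer covers and roots of spheres}

Keep $z$, $z'$ and $t$ as above, and put $\xi=S^{\lambda_z-\lambda_{z'}}$. The ratio of the two Euler maps is an equivalence
\[
\theta\colon\cO(\Omega)\longrightarrow\xi\otimes\cO(\Omega),
\]
natural in $R$. For $R=H$, the Thom isomorphism identifies it with multiplication by $t$.

Let $\ell$ be prime to $p$. Put $\cL=\xi^{1/\ell}\in\cF(E)$, and fix an equivalence $\cL^\ell\simeq\xi$. Fix also a trivialization of $H\wedge\cL$. The class of $\cL\otimes\cO(\Omega)$ in the Picard group is killed both by $\ell$ and by a power of $p$. So $\cL\otimes\cO(\Omega)$ is a free $\cO(\Omega)$-module, for every truncated $R$.

\begin{lem}\label{kummer}
Let $V\to\Omega$ be affine and \'etale. Suppose that $u\in k[V]$ satisfies $u^\ell=ct$, where $c^{q-1}=1$ for some power $q>1$ of $p$. Then there are equivalences
\[
\tau\colon\cO(V)\longrightarrow\cL\otimes\cO(V)
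\]
in the categories $\mathcal S_{\bS_n}$, compatible as $n$ varies, whose image in $k[V]$ is $u$.
\end{lem}

\begin{proof}
Put $m=\ell(q-1)$. Let $T_R$ be the space of equivalences $\tau$ in $\mathcal S_R$ equipped with a homotopy $\tau^{\otimes m}\simeq\theta^{\otimes(q-1)}$. A trivialization of $\cL\otimes\cO(V)$ identifies $T_R$ with a homotopy fiber of the $m$-th power map on $GL_1B_R(V)$. That map is an isomorphism on higher homotopy groups, since $p\nmid m$. So $T_R$ is the discrete set of $m$-th roots of a certain unit in $\pi_0B_R(V)$.

These roots are the sections of an \'etale scheme. By topological invariance, they correspond bijectively to the $m$-th roots of the image of the unit in $k[V]$. With the fixed trivialization of $H\wedge\cL$, that image is $t^{q-1}$. Indeed, the Thom isomorphism for $\xi$ differs from the induced trivialization by an element of $k^\times$, whose $(q-1)$-st power is $1$.

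Thus $\holim T_{\bS_n}$ is the set of $m$-th roots of $t^{q-1}$ in $k[V]$. The element $u$ is one of them.
\end{proof}

\section{Extension across the rational points}

Now let $Y\to\Omega$ be tame.

\begin{prop}\label{glue}
There are compact objects $\cV_n\in\mathcal S_{\bS_n}$ with equivalences of $\cO(\Omega)$-modules $\cV_n\otimes\cO(\Omega)\simeq\cO(Y)$. Change of coefficients takes $\cV_{n+1}$ to $\cV_n$, compatibly with these equivalences.
\end{prop}

\begin{proof}
Fix a rational point $z$, with local coordinate $t$ as above. Every finite tame extension of the henselian field at $z$ is obtained by passing to a constant field $\bF_q$ and adjoining a root of $u^\ell=ct$, with $c\in\bF_q^\times$ and $p\nmid\ell$. So there is a neighborhood $W_z$ of $z$ such that $Y\times_\Omega W_z^\circ$ is a finite disjoint union of schemes of the form
\[
V=\operatorname{Spec}\bigl(k[W_z^\circ]\otimes\bF_q[u]/(u^\ell-ct)\bigr).
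\]
For each such $V$, Lemma \ref{kummer} gives maps $\cL^{-i}\to\cO(V)$ that reduce to $u^i$. Together they give a map
\[
\bigoplus_{i=0}^{\ell-1}\cL^{-i}\otimes\cO(W_z^\circ\otimes\bF_q)\longrightarrow\cO(V).
\]
Both sides are retracts of finitely generated free $\cO(W_z^\circ)$-modules. After base change to $k[W_z^\circ]$, the map is the isomorphism given by the basis $1,u,\dots,u^{\ell-1}$. By Lemma \ref{Fiso}, it is an equivalence.

Let $\cM_z$ be the sum, over all the $V$, of the modules $\bigoplus_i\cL^{-i}\otimes\cO(W_z\otimes\bF_q)$. This is a compact $\cO(W_z)$-module, and we have constructed an equivalence
\[
\cM_z\otimes\cO(\Omega)\simeq\cO(Y)\otimes\cO(W_z).
\]
Define $\cV_n$ to be the pullback of
\[
\cO(Y)\longrightarrow\prod_z\cM_z\otimes\cO(\Omega)\longleftarrow\prod_z\cM_z.
\]
All of the data are compatible with change of $n$, hence so is $\cV_n$. Tensoring with $\cO(\Omega)$ gives $\cV_n\otimes\cO(\Omega)\simeq\cO(Y)$. The natural map $\cV_n\otimes\cO(W_z)\to\cM_z$ is an equivalence after tensoring with $\cO(\Omega)$. By Lemma \ref{excision}, it is also one after tensoring with each $\Gamma_{z''}$. So it is an equivalence.

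The same test shows that every object $N$ of $\mathcal S_{\bS_n}$ is the pullback of
\[
N\otimes\cO(\Omega)\longrightarrow\prod_zN\otimes\cO(W_z^\circ)\longleftarrow\prod_zN\otimes\cO(W_z).
\]
Hence $\Map(\cV_n,N)$ is a finite limit of the spectra
\[
\Map_{\cO(U)}\bigl(\cV_n\otimes\cO(U),\,N\otimes\cO(U)\bigr),\qquad U=\Omega,\ W_z,\ W_z^\circ.
\]
Each of these commutes with colimits in $N$, since $\cV_n\otimes\cO(U)$ is a compact $\cO(U)$-module. Thus $\cV_n$ is compact.
\end{proof}

\section{Passage to the sphere}

We complete the proof of Theorem \ref{B} by showing that (i) implies (ii).

By Lemma \ref{lattice}, $\cV_n$ is represented by a reduced lattice $X_n$ over $\bS_n$. The lattice $\bS_n\wedge_{\bS_{n+1}}X_{n+1}$ is also reduced, and it also represents $\cV_n$. By Lemma \ref{lattice}(ii), it is equivalent to $X_n$, compatibly with the two identifications with $\cV_n$. In particular, all of the $X_n$ have the same rank $m$. Since
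\[
BGL_m\bS=\holim BGL_m\bS_n,
\]
they assemble to a lattice $X$ over $\bS$. We claim that its dual $DX$ has the required cohomology.

For a spectrum $M$, put $\Phi(M)=\colim_j(M\wedge X\wedge S^{j\nu})^{hE}$. Then $\cH(DX)=\pi_{-*}\Phi(H)$. If $R$ is a truncated coefficient ring under $\bS_n$, base change of the equivalence in Proposition \ref{glue} gives an equivalence
\begin{equation}\label{ident}
\Phi(R)\simeq B_R(Y)
\end{equation}
of $B_R(\Omega)$-modules, natural in $R$. For $R=H$ it gives an isomorphism of $\cH$-modules $\cH(DX)\cong\cH_Y$. By the compatibilities above, this isomorphism does not depend on $n$.

It remains to identify the Steenrod operations. Let $R=\tau_{\le n}(H\wedge H)$, with its two maps of $\bS_n$-algebras $\eta_L,\eta_R\colon H\to R$. The operations of degree at most $n$ are obtained from
\[
\pi_*\Phi(H)\xrightarrow{\ \eta_R\ }\pi_*\Phi(R)\cong\pi_*R\otimes\pi_*\Phi(H)
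\]
by pairing with $\pi_*R$. Here the isomorphism is given by $\eta_L$ and the $R$-module structure. Under \eqref{ident}, both maps become ring homomorphisms.

Since $n$ is arbitrary, $P_s$ acts on $\cH_Y$ by a ring homomorphism $\cH_Y\to\cH_Y[[s]]$. This homomorphism has the identity as its constant term, and it extends the total operation on $\cH$. There is only one such homomorphism, because $k[Y]$ is \'etale over $k[\Omega]$.\qed

\section{Groups with noncyclic Sylow subgroups}

Let $\bar k$ be an algebraic closure of $k$, and let $\mathbb K=\bar k(t)[y^{\pm1}]$ be the graded fraction field of $\bar k[x,y]$. For $X\in\cF(E)$, the operations $P^i$ extend $\bar k$-linearly to the finite dimensional graded $\mathbb K$-vector space $\mathbb K\otimes_\Pi\cH(X)$. Let $\rho(X)$ be the largest dimension of one of its composition factors, as a $\mathbb K$-vector space with operations.

For each $c$, the objects with $\rho\le c$ form a thick subcategory. By \S\ref{borel}, we have $\rho(X)\le4|X|$, and $\rho$ vanishes on objects induced from proper subgroups.

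\begin{lem}\label{unbounded}
The function $\rho$ is unbounded on $\cF(E)$.
\end{lem}

\begin{proof}
The maximal prime-to-$p$ quotient of $\pi_1(\Omega_{\bar k})$ is free on $p\ge2$ generators \cite[XIII.2.12]{SGA}. So, for each prime $\ell\ne p$, the curve $\Omega_{\bar k}$ has a connected Galois cover whose group $\Gamma$ is the Heisenberg group of order $\ell^3$. This cover is tame. It is defined over a finite field, so it is a component of $Y_{\bar k}$ for some tame cover $Y\to\Omega$. Let $F$ be its function field, and let $X$ realize $Y$. Then $F[y^{\pm1}]$ is a summand of $\mathbb K\otimes_\Pi\cH(X)$.

Let $V$ be an irreducible $\bar k\Gamma$-module of dimension $\ell$. By Galois descent, $M=(F\otimes V)^\Gamma[y^{\pm1}]$ has dimension $\ell$ over $\mathbb K$. It embeds in $F[y^{\pm1}]$, since $V$ embeds in the regular representation. We claim that $M$ is simple.

A subobject of $M$ gives an $F$-subspace $N\subset F\otimes V$ that is stable under $\Gamma$ and under the coefficients of $\phi\otimes1$. Here $\phi\colon F\to F[[\sigma]]$ is as in \S3.1. The entries of the reduced echelon basis of $N$ are then fixed by $\phi$. An element $f$ with $\phi(f)=f$ lies in $\bar k$. Otherwise $t$ would be algebraic over $\bar k(f)$, which would force $\phi(t)=t$. So $N=F\otimes V'$ for a subrepresentation $V'$ of $V$, and the claim follows. Thus $\rho(X)\ge\ell$.
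\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The cyclic case is Proposition \ref{cyclic}. In the other case, $G$ has a subgroup $K$ that is either $E$ or, if $p=2$, the quaternion group of order $8$.

If $K=E$, put $\rho_K=\rho$. In the quaternion case, let $C$ be the center of $K$, so that $K/C=E$. By Theorem \ref{A}, $X\mapsto X^{tC}$ is an exact functor $\cF(K)\to\cF(E)$ that does not increase the number of cells. It takes objects induced from proper subgroups to such objects or to zero. It takes an object inflated from $E$ back to itself. Put $\rho_K(X)=\rho(X^{tC})$.

In both cases $\rho_K$ has the three properties listed before Lemma \ref{unbounded}, and it is unbounded. By the double coset formula, $\rho_K\le4m$ on the restriction to $K$ of every object of $\cF^m(G)$. Choose $X\in\cF(K)$ with $\rho_K(X)>4m$. It is a summand of the restriction of $G_+\wedge_KX$. So $G_+\wedge_KX$ does not lie in $\cF^m(G)$.
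\end{proof}

\end{document}
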